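# A short proof of the support theorem for the Gaussian Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Holmes–Sengupta support theorem on an abstract Wiener space. The hypothesis makes $f$ orthogonal to the truncated powers $(a+s\ell)_+^{n+1}$ for small $s$, where the affine function $a$ separates a given point from the convex set and $\ell$ is any continuous linear functional. Differentiating in $s$ shows that all moments of $a_+f$ vanish, so $a_+f=0$. The proof is the same in every dimension. It uses neither Helgason's support theorem nor approximation by finite-dimensional subspaces.

## 1. Introduction

### The theorem

Let $H\neq\{0\}$ be a real separable Hilbert space with norm $\|\cdot\|$, of finite or infinite dimension. Let $B$ be its completion in a measurable norm in the sense of Gross [7]. Then $B$ is a separable Banach space, and the inclusion $H\subset B$ is continuous with dense image.

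For $\ell\in B^*$, let $h_\ell\in H$ be the vector with $\ell|_H=\langle h_\ell,\cdot\rangle$. By density, $h_\ell=0$ only if $\ell=0$. The Wiener measure $\mu$ is the Borel probability measure on $B$ under which each $\ell\in B^*$ is a centered Gaussian variable of variance $\|h_\ell\|^2$.

A hyperplane of $H$ has the form $P=tu+u^\perp$ with $\|u\|=1$ and $t\in\mathbb R$. Its Gaussian measure $\mu_P$ on $B$ is defined in [10] by

$$
\int_B e^{i\ell}\,d\mu_P=\exp\Big(it\,\ell(u)-\tfrac12\big(\|h_\ell\|^2-\ell(u)^2\big)\Big),\qquad \ell\in B^*. \tag{1}
$$

The *Gaussian Radon transform* of $f$ is $Gf(P)=\int_B f\,d\mu_P$.

**Theorem 1** (Holmes–Sengupta [10, Theorem 4.1]). *Let $f$ be a bounded continuous function on $B$, and let $K$ be a closed bounded convex subset of $H$. If $Gf(P)=0$ for every hyperplane $P$ of $H$ disjoint from $K$, then $f=0$ on $B\setminus K$.*

### Previous work

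Helgason [8] proved the support theorem for rapidly decreasing continuous functions on $\mathbb R^d$. Strichartz [14] gave a short argument for it, which is also presented by Boman and Lindskog [6, Theorem B].

Mihai and Sengupta [12] developed the Gaussian transform on Hilbert spaces. Support theorems were proved by Becnel and Sengupta [2] for Hilbert spaces, by Becnel [1] in white noise analysis, and by Holmes and Sengupta [10] for Banach spaces. Bogachev and Lukintsova [5, 11] obtained support results for more general Radon measures. I know these last two papers only through the summary in [13].

The simplest proof of Theorem 1 known to me is the original one. It has four stages:

1. Construct a "measurably adapted" chain of finite-dimensional subspaces $F_n$ that separates a point from $K$ ([10], Lemma 2.1 and Proposition 3.3).
2. Average $f$ over translates of $F_n^\perp$, and transfer the hypothesis to $F_n$ (Lemma 3.1 and Propositions 3.4, 3.5).
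3. Apply Helgason's theorem in each $F_n$.
4. Recover the values of $f$ from the averages by a concentration estimate (Propositions 3.1, 3.2).

### What is new

The contribution of this note is the direct proof in Section 2. It replaces these four stages, including Helgason's theorem, by conditioning on one Gaussian variable and differentiating under an integral sign.

The idea of tilting a hyperplane to produce moments is due to Strichartz. In the form given in [6], one mollifies $f$, writes hyperplanes as graphs, and differentiates in the slope. This shows that each moment is a polynomial in the intercept, and decay at infinity then forces that polynomial to vanish.

Here we tilt a truncated power on a half-space instead. All derivatives fall on the test function, and the vanishing moments appear at once. Mollification, coordinates and the polynomial step are no longer needed, and what remains works directly on $B$.

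Apart from basic integration theory and functional analysis, we use two textbook facts [4]. Their short proofs are recalled in the appendix.

* **(F1)** A finite complex Borel measure $\nu$ on a separable Banach space is determined by the integrals $\int e^{i\ell}\,d\nu$, where $\ell$ ranges over the dual space.
* **(F2)** Every nonempty open subset of $B$ has positive $\mu$-measure.

Section 3 gives two extensions. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $r_+=\max(r,0)$ and $r_+^m=(r_+)^m$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R$.

**Step 1: from hyperplanes to truncated powers.** Call $\varphi\in B^*$ *normalized* if $u=h_\varphi$ is a unit vector. For such $\varphi$ put

$$P_{\varphi,t}=\{x\in H:\varphi(x)=t\}=tu+u^\perp.$$

Let $X$ have law $\mu$, and set $T=\varphi(X)$ and $Y=X-Tu$. For $r\in\mathbb R$ and $\ell\in B^*$, the variable $rT+\ell(Y)$ is centered Gaussian with variance

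$$\|ru+h_\ell-\ell(u)u\|^2=r^2+\big(\|h_\ell\|^2-\ell(u)^2\big).$$

By (F1) and (1), $T$ has law $\gamma$ and is independent of $Y$, and $Y+tu$ has law $\mu_{P_{\varphi,t}}$. Since $X=Y+Tu$, Fubini's theorem gives the standard conditioning formula (compare [9])

$$
\int_B g(\varphi)\,f\,d\mu=\int_{\mathbb R}g(t)\,Gf(P_{\varphi,t})\,d\gamma(t) \tag{2}
$$

for every Borel function $g$ such that $g(\varphi)f$ is integrable.

Now let $b$ be a continuous affine function on $B$ with $b\le0$ on $K$. Write $b=\alpha\varphi+\beta$ with $\varphi$ normalized and $\alpha,\beta\in\mathbb R$. If $\alpha t+\beta>0$, then $b>0$ on $P_{\varphi,t}$, so this hyperplane misses $K$ and $Gf(P_{\varphi,t})=0$. Taking $g(t)=(\alpha t+\beta)_+^{n+1}$ in (2) gives

$$
\int_B b_+^{\,n+1}f\,d\mu=0,\qquad n=0,1,2,\dots \tag{3}
$$

**Step 2: differentiate.** Fix $p\in B\setminus K$. The set $K$ is weakly compact in $H$, hence weakly compact in $B$, hence closed in $B$. By the Hahn–Banach theorem there is a continuous affine function $a$ on $B$ with

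$$a(p)>0,\qquad a\le-1\ \text{ on }K.$$

Let $\ell\in B^*$ and $n\ge0$. Since $\ell$ is bounded on $K$, we have $a+s\ell\le0$ on $K$ for all real $s$ near $0$. For these $s$, (3) says

$$\int_B(a+s\ell)_+^{\,n+1}f\,d\mu=0.$$

The function $r\mapsto r_+^{n+1}$ is of class $C^n$, with $n$-th derivative $(n+1)!\,r_+$. For $|s|\le1$, the $s$-derivatives of the integrand of order at most $n$ are bounded by $(n+1)!\,(|a|+|\ell|)^{n+1}|f|$. This bound is integrable because $a$ and $\ell$ are Gaussian and $f$ is bounded. We may therefore differentiate $n$ times under the integral at $s=0$, and we obtain

$$
\int_B \ell^{\,n}\,a_+f\,d\mu=0,\qquad \ell\in B^*,\quad n=0,1,2,\dots \tag{4}
$$

**Step 3: sum.** Multiply (4) by $i^n/n!$ and sum over $n$. The partial sums of the integrands are dominated by $e^{|\ell|}a_+|f|$, which is integrable for the same reason as before. Hence

$$\int_B e^{i\ell}\,a_+f\,d\mu=0\qquad\text{for all }\ell\in B^*.$$

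By (F1), $a_+f=0$ $\mu$-almost everywhere. Since $a_+f$ is continuous, (F2) shows that it vanishes everywhere. As $a(p)>0$, we conclude that $f(p)=0$. $\qquad\blacksquare$

## 3. Two extensions

If $f$ is a $\mu$-integrable Borel function, the Fubini argument of Step 1 shows that $Gf(P_{\varphi,t})$ is defined for almost every $t$ and that (2) still holds. Each of the next two results implies Theorem 1 in the infinite-dimensional setting of [10]. I make no priority claim for their statements relative to [5, 11].

### Convex subsets of $B$

When $\dim H=\infty$, the space $H$ is a proper subspace of $B$. So $B\setminus K$ is dense, and the conclusion of Theorem 1 amounts to $f\equiv0$. The proof above also applies to sets such as balls of $B$, which do support nonzero continuous functions.

**Theorem 2.** *Let $C$ be a closed bounded convex subset of $B$, and let $f\in L^q(\mu)$ for some $q>1$. Suppose that for every normalized $\varphi$ we have $Gf(P_{\varphi,t})=0$ for almost every $t\notin\varphi(C)$. Then $f=0$ $\mu$-almost everywhere on $B\setminus C$.*

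*Proof.* Repeat Section 2 with $C$ in place of $K$. In Step 1, the inequality $\alpha t+\beta>0$ implies $t\notin\varphi(C)$, so (3) holds. In Step 2, $C$ is closed and bounded by assumption. All the required integrability follows from Hölder's inequality.

Step 3 shows that each $p\notin C$ has an open neighborhood $\{a>0\}$ on which $f=0$ almost everywhere. By separability, countably many of these neighborhoods cover $B\setminus C$. $\blacksquare$

### Integrable functions in infinite dimensions

For sets bounded in an infinite-dimensional $H$, a different argument reaches $q=1$. It uses neither convexity nor moments.

**Theorem 3.** *Let $\dim H=\infty$, $f\in L^1(\mu)$ and $R>0$. Suppose that for every normalized $\varphi$ we have $Gf(P_{\varphi,t})=0$ for almost every $t>R$. Then $f=0$ $\mu$-almost everywhere.*

*Proof.* Fix a nonzero $\ell\in B^*$. Since $B^*$ is infinite-dimensional, Gram–Schmidt in $L^2(\mu)$ gives $e_1,e_2,\ldots\in B^*$ that are standard Gaussian, with $\ell,e_1,e_2,\ldots$ independent. Put $\sigma=(1+\|h_\ell\|^2)^{1/2}$. Applying (2) to the normalized functional $(\ell+e_j)/\sigma$ gives

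$$\int_B \mathbf 1_{\{\ell+e_j>t\}}\,f\,d\mu=0\qquad(t>\sigma R,\ j\ge1).$$

Average over $j\le N$ and let $N\to\infty$. By the strong law of large numbers, applied conditionally on $\ell$, the averages of the indicators tend almost surely to $\Phi(\ell-t)$, where $\Phi$ is the standard normal distribution function. Dominated convergence gives

$$
\int_B\Phi(\ell-t)\,f\,d\mu=0 \tag{5}
$$

for $t>\sigma R$.

The function $\Phi$ is entire and satisfies $|\Phi(x+iy)|\le1+|y|e^{y^2/2}$. So the left side of (5) is entire in $t$, and (5) holds for every $t$ and every nonzero $\ell$.

Replace $(\ell,t)$ by $(\lambda\ell,\lambda t)$ and let $\lambda\to+\infty$. Since $\mu\{\ell=t\}=0$, we get $\int_{\{\ell>t\}}f\,d\mu=0$ for all real $t$. Thus the image of the measure $f\,d\mu$ under each nonzero $\ell$ is zero. Its Fourier transform therefore vanishes on all of $B^*$, and (F1) finishes the proof. $\blacksquare$

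The dimension hypothesis cannot be dropped, by a classical example (compare [6, 8]). On $H=\mathbb R^2=\mathbb C$ take

$$f(z)=e^{|z|^2/2}z^{-3}\,\mathbf 1_{\{|z|>1\}}.$$

This function is in $L^1(\mu)$. Its transform vanishes on every line missing the closed unit disc, because $z^{-3}$ has a primitive that tends to $0$ at infinity.

## Appendix: the two textbook facts

**(F1).** Suppose $\int e^{i\ell}\,d\nu=0$ for all $\ell$. The image of $\nu$ under any map $(\ell_1,\dots,\ell_k)$ has zero Fourier transform on $\mathbb R^k$, so it is zero. Hence $\nu$ vanishes on the algebra of cylinder sets. In a separable Banach space this algebra generates the Borel $\sigma$-algebra, so $\nu=0$.

**(F2).** Let $S$ be the closed support of $\mu$. By separability, $\mu(S)=1$. By (F1), the continuous map $(x,y)\mapsto x\cos\theta+y\sin\theta$ carries $\mu\otimes\mu$ to $\mu$, so it maps $S\times S$ into $S$.

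Taking $y=x$ gives $cS\subset S$ for $|c|\le\sqrt2$, and by iteration for all real $c$. Taking $\theta=\pi/4$ then gives $S+S\subset S$. Thus $S$ is a closed subspace. Any $\ell\in B^*$ vanishing on $S$ has variance $\|h_\ell\|^2=0$, so $\ell=0$. By the Hahn–Banach theorem, $S=B$. For supports of Gaussian measures in general, see [3, 4].
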